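\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\newcommand\GL{\mathrm{GL}}
\newcommand\SL{\mathrm{SL}}
\newcommand\Id{\mathrm{Id}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fb{{\mathfrak b}}
\newcommand\ff{{\mathfrak f}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fh{{\mathfrak h}}
\newcommand\idl{{\mathfrak i}}
\newcommand\fl{{\mathfrak l}}
\newcommand\fn{{\mathfrak n}}
\newcommand\fp{{\mathfrak p}}
\newcommand\fq{{\mathfrak q}}
\newcommand\fs{{\mathfrak s}}
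\newcommand\fu{{\mathfrak u}}
\newcommand\fz{{\mathfrak z}}
\newcommand\tg{\tilde{\mathfrak g}}
\newcommand\tp{\tilde{\mathfrak p}}
\newcommand\tu{\tilde{\mathfrak u}}
\newcommand\Dt{\tilde{\mathcal D}}
\newcommand\cG{{\mathcal G}}
\newcommand\cM{{\mathcal M}}
\newcommand\cN{{\mathcal N}}

\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newenvironment{remark}{\par\medskip\noindent{\bf Remark.}}{\par\medskip}

\begin{document}
\title{\bf On the automorphisms of the Drinfel'd double of an arbitrary Lie algebra and of truncated parahoric subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\fa$ be a finite-dimensional complex Lie algebra and let $I\fa=\fa\ltimes\fa^*$.
Bulois and Ressayre computed $\Aut(I\fa)$ when $\fa$ is a Borel subalgebra of a simple Lie algebra.
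We describe this group, including its connected components, with no hypothesis on $\fa$.
The components which do not come from $\Aut(\fa)$ are obtained by writing $\fa=\fs\ltimes M$, with $M$ an abelian ideal, and exchanging $M$ with $M^*$. We determine exactly when two such exchanges are equivalent.
We also prove that $I\fa'\cong I\fa$ if and only if $\fa'$ is isomorphic to one of the algebras $\fs\ltimes M^*$.
For parabolic subalgebras, the answer is read on the extended Dynkin diagram.
More generally, we compute the automorphism groups and the isomorphism classes of the truncated parahoric subalgebras of all affine Lie algebras, twisted or not. This covers all periodic contractions of simple Lie algebras.
\end{abstract}

\section{Introduction}

We work over $\CC$. A finite-dimensional Lie algebra $\fa$, endowed with the zero cobracket, has a {\it Drinfel'd double} $I\fa=\fa\ltimes\fa^*$, in which the coadjoint module $\fa^*$ is an abelian ideal.
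Bar-Natan and van der Veen \cite{BNV} found an unexpected cyclic symmetry of $I\fa$ when $\fa$ consists of the upper triangular matrices.
Bulois and Ressayre then treated a Borel subalgebra $\fb$ of a simple Lie algebra $\fg$ of rank $\ell$. By \cite[Theorems~1 and~12]{BR},
\begin{equation}\label{eq:BR}
\Aut(I\fb)=\Aut(\Dt)\ltimes\Big(\CC^*\ltimes\big((B\ltimes\fg/\fb)\times\cM_\ell(\CC)\big)\Big),
\end{equation}
where $\Dt$ is the extended Dynkin diagram, $B$ is the Borel subgroup of the adjoint group and $\cM_\ell(\CC)$ is the additive group of $\ell\times\ell$ matrices.
They obtained a similar formula for the contraction $\fb\ltimes\fg/\fb$ of $\fg$.

In this paper we first describe $\Aut(I\fa)$ for {\it every} $\fa$. We then extend the explicit formula \eqref{eq:BR} to all parabolic subalgebras, and to truncations of arbitrary depth of parahoric subalgebras.

We need some notation. An isomorphism $\phi:\fa'\to\fa$ induces an isomorphism $I\phi=(\phi,{}^t\phi^{-1}):I\fa'\to I\fa$. Let $\fz(\fa)$ be the center of $\fa$ and set
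$$
C=\End_\fa(\fa^*),\qquad Z^1=Z^1(\fa,\fa^*),\qquad
R=({\textstyle\bigwedge^2}\fa)^\fa\oplus\Sym^2\fz(\fa)\subset\Hom(\fa^*,\fa).
$$
An invertible element $\xi\in C^\times$ acts on $I\fa$ by $(\Id,\xi)$. An element $\psi$ of the space of cocycles $Z^1$, or of $R$, is extended by zero on the other summand of $I\fa$ and acts by $\Id+\psi$.

A {\it splitting} of $\fa$ is a derivation $\mu$ such that $\mu^2=\mu$. Equivalently, it is a decomposition $\fa=\fs\ltimes M$ into a subalgebra $\fs=\ker\mu$ and an abelian ideal $M=\im\mu$. It defines a subalgebra
$$
\fa_\mu=\fs\ltimes M^*\subset I\fa
$$
and an isomorphism $F_\mu:I\fa_\mu\to I\fa$, which we call a {\it partial dualization} (see Section~\ref{sec:def}).
Fix a maximal torus $T$ of $\Aut(\fa)$. Let $\Sigma$ be the finite set of splittings lying in $\Lie T$, and let $\Sigma_0=\{\mu\in\Sigma\,|\,\fa_\mu\cong\fa\}$.
A module is called {\it symplectic} if it carries an invariant nondegenerate alternating form.
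For $\mu,\nu\in\Sigma$, write $\mu\sim\nu$ if the $(\fa_\mu\cap\fa_\nu)$-module $\fa_\mu/(\fa_\mu\cap\fa_\nu)$ is the direct sum of a symplectic module and a trivial module.
Finally, $\pi_0$ stands for the group of components.

Our main result is the following.

\begin{theo}\label{th:general}
Let $\fa$ be any finite-dimensional Lie algebra.
\begin{enumerate}
\item The neutral component $\Aut(I\fa)^\circ$ is generated by $\Aut(\fa)^\circ\ltimes C^\times$ and the vector groups $Z^1$ and $R$. If $R=0$, it is $(\Aut(\fa)^\circ\ltimes C^\times)\ltimes Z^1$.
\item Every isomorphism $I\fa'\to I\fa$ is a product $g\circ F_\mu\circ I\phi$, where $g\in\Aut(I\fa)^\circ$, $\mu\in\Sigma$ and $\phi:\fa'\to\fa_\mu$ is an isomorphism. In particular, $I\fa'\cong I\fa$ if and only if $\fa'\cong\fa_\mu$ for some $\mu\in\Sigma$.
\item The relation $\sim$ is an equivalence relation. The group $\pi_0\Aut(\fa)$ embeds in $\pi_0\Aut(I\fa)$, and $\mu\mapsto F_\mu\circ I\phi$, where $\phi:\fa\to\fa_\mu$ is any isomorphism, induces a bijection onto the set of cosets
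$$
\Sigma_0/\!\sim\ \longrightarrow\ \pi_0\Aut(I\fa)/\pi_0\Aut(\fa).
$$
\end{enumerate}
\end{theo}

The isomorphisms are not assumed to preserve the canonical bilinear forms of the doubles.
The theorem expresses $\Aut(I\fa)$ in terms of $\fa$ and $\Aut(\fa)$. In this generality, we do not claim that the group of components lifts to a subgroup.
For subalgebras containing a Cartan subalgebra of a semisimple Lie algebra, the statement simplifies (Corollary~\ref{cor:maxrank}). For parabolic subalgebras, the answer is completely explicit. If $J$ is a set of nodes of $\Dt$, we denote by $\Aut(\Dt,J)$ its stabilizer in $\Aut(\Dt)$.

\begin{theo}\label{th:parabolic}
Let $\fp$ be a standard parabolic subalgebra of a simple Lie algebra $\fg$ of rank $\ell$. Let $J$ be the set of simple roots of its Levi factor, and $P$ the corresponding subgroup of the adjoint group. Then
$$
\Aut(I\fp)=\Aut(\Dt,J)\ltimes\Big(\CC^*\ltimes\big((P\ltimes[\fp,\fp]^*)\times\cM_{\ell-|J|}(\CC)\big)\Big).
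$$
Two such doubles are isomorphic if and only if the pairs $(\Dt,J)$ are isomorphic.
\end{theo}

Let now $\vartheta$ be an automorphism of $\fg$ of finite order $m\geq2$, and let $\fg=\fg_0\oplus\dots\oplus\fg_{m-1}$ be the associated $\ZZ/m\ZZ$-grading. The {\it periodic contraction} $\fg_{(0)}$ is obtained by setting $[\fg_i,\fg_j]$ to zero whenever $i+j\geq m$.
The parabolic contractions $\fp\ltimes\fg/\fp$ with $\fp\neq\fg$ are of this form.
The Kac diagram of $\vartheta$ is an affine Dynkin diagram $\Dt$, possibly twisted, labelled by nonnegative integers. We number its nodes as in \cite{Ka}, and we let $J$ be the set of nodes with label $0$.

\begin{theo}\label{th:periodic}
Two periodic contractions are isomorphic if and only if the pairs $(\Dt,J)$ are isomorphic. If $\Ad(\fg_{(0)})$ denotes the group of inner automorphisms, then
$$
\Aut(\fg_{(0)})=\Aut(\Dt,J)\ltimes\big(\CC^*\ltimes\Ad(\fg_{(0)})\big),
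$$
except in the following cases, where $\Ad(\fg_{(0)})$ has to be replaced by $\CC\ltimes\Ad(\fg_{(0)})$:
$$
\begin{array}{c|c|c|c}
\Dt&A_{2\ell-1}^{(2)}\ (\ell\geq3)&D_{\ell+1}^{(2)}\ (\ell\geq2)&D_4^{(3)}\\[2pt]
\hline
\text{nodes outside }J&\{0,1\}&\{0,\ell\}&\{0\},\ \{1\}\text{ or }\{0,1\}
\end{array}
$$
\end{theo}

Theorem~\ref{th:general} is proved in Section~\ref{sec:general}.
Theorems~\ref{th:parabolic} and~\ref{th:periodic} are special cases of Theorem~\ref{th:trunc}, which deals with all truncated parahoric subalgebras.
In Section~\ref{sec:sign}, we also answer a question left open in \cite[\S2.2]{BR} about the $\CC[t]$-linearity of diagram automorphisms. It follows that $\Aut(\Dt)$ acts on the whole family $\fg^\epsilon_+$ which deforms $I\fb$.

\bigskip
{\bf Relation to other works.}
The derivations of $I\fa$ were computed by Diatta and Manga \cite{DM}, and Theorem~\ref{th:general}(1) is essentially a restatement of their result. The new assertions are (2) and (3).
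The isomorphism criterion in (2) is a Lie analogue of a theorem of Wakamatsu \cite{Wa} on trivial extensions of Artin algebras, see also \cite{FSTTV}.
Partial dualizations are familiar for Drinfel'd doubles of finite groups \cite{FPSV,LP}, and we borrow the name from there.

From \cite{BR} we take the realization of the double inside the loop algebra and the subgroups which appear in \eqref{eq:BR}. In type $A$, this realization goes back to Knutson and Zinn-Justin \cite{KZ}.
Panyushev and Yakimova introduced the parabolic contractions in \cite{PY1}. In \cite{PY2} they identified them with periodic contractions, and they proved that $\fg_{(0)}$ depends only on $(\Dt,J)$. This is the ``if'' part of the first assertion of Theorem~\ref{th:periodic}.
For $\mathfrak{sl}_n$, it is observed in \cite{BR} that a cyclic permutation of the blocks of $\fp$ does not change $\fp\ltimes\fg/\fp$. Our results show that cyclic permutations and reversal account for all the coincidences, both for $\fp\ltimes\fg/\fp$ and for $I\fp$.
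For the untruncated Borel subalgebras of Kac--Moody algebras and their nilradicals, see Morita and Zhao \cite{MZ} and the work of Fialowski quoted there. The exceptions in Theorem~\ref{th:periodic} appear only after truncation.

\section{The Lie algebras $\fa_\mu$, $\tg$ and $\fq$}

\subsection{Definitions of $\fa_\mu$ and $F_\mu$}\label{sec:def}

The Lie algebra $I\fa$ carries the invariant nondegenerate symmetric form $(x+f,y+f')=f(y)+f'(x)$.
Let $d=d_\fa$ be the projection onto $\fa^*$ along $\fa$. It is a derivation of $I\fa$.
Any derivation $\mu$ of $\fa$ extends to the derivation $\hat\mu=(\mu,-{}^t\mu)$ of $I\fa$. This is the only extension of $\mu$ which stabilizes $\fa^*$ and is skew-symmetric for the form.

Let $\mu$ be a splitting, with $\fa=\fs\ltimes M$ and accordingly $\fa^*=\fs^*\oplus M^*$. Then
$$
d_\mu:=d+\hat\mu
$$
is an idempotent derivation with kernel $\fa_\mu=\fs\oplus M^*$ and image $M\oplus\fs^*$.
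Hence the kernel is a subalgebra and the image is an abelian ideal. Both are isotropic, so the form identifies the image with the coadjoint module of $\fa_\mu$. We obtain an isometric isomorphism
$$
F_\mu:I\fa_\mu\longrightarrow I\fa,\qquad\text{with}\qquad F_\mu\, d_{\fa_\mu}F_\mu^{-1}=d_\mu .
$$

\subsection{The affine Lie algebras}\label{sec:affine}

Let $\Dt$ be an affine Dynkin diagram of type $X_N^{(r)}$, with set of nodes $S=\{0,\dots,\ell\}$ and Cartan matrix $(a_{ij})$.
Let $\tg$ be the derived algebra of the associated Kac--Moody algebra, divided by its center.
It has Chevalley generators $e_i,f_i$, and it is graded by $Q=\bigoplus_{i\in S}\ZZ\alpha_i$. The space $\fh=\tg_0$ is spanned by the $h_i=[e_i,f_i]$ and has dimension $\ell$.
Let $\delta=\sum m_i\alpha_i$ be the smallest positive imaginary root; the $m_i$ are coprime positive integers.
We write $\bar\beta\in\fh^*$ for the weight defined by $\beta\in Q$. The $\bar\alpha_i$ span $\fh^*$, and $\bar\beta=0$ if and only if $\beta\in\ZZ\delta$.
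The simple reflections are denoted by $s_i$. A real root is {\it long} if its length is maximal.
We use the following facts, see \cite[Propositions~3.6 and~6.3, Theorems~7.4 and~8.3, Corollary~8.3]{Ka}.

\begin{itemize}
\item[(F1)] $\tg$ is a Lie algebra over $\CC[t^{\pm1}]$ with trivial center, and $t\tg_\beta=\tg_{\beta+r\delta}$. If $r=1$, then $\tg=\fg\otimes\CC[t^{\pm1}]$ with $\fg$ simple of type $X_N$.
\item[(F2)] Real roots have multiplicity one. If $\beta$ is a real root and $k\in\ZZ$, then $\beta+k\delta$ is a root if and only if $r\mid k$ or $\beta$ is not long. The imaginary roots are the $k\delta$ with $k\neq0$. Their multiplicity is $\ell$ if $r\mid k$, and $(N-\ell)/(r-1)$ otherwise.
\item[(F3)] The $\bar\beta$, for $\beta$ a real root, form an irreducible root system $\bar\Phi$, which is nonreduced in type $A_{2\ell}^{(2)}$. Moreover $a_{ij}=\langle\bar\alpha_j,\bar\alpha_i^\vee\rangle$. In particular, the $\bar\alpha_i$ are nonzero and pairwise distinct.
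\item[(F4)] If $\beta$ is a real root, and if $\gamma$ and $\beta+\gamma$ are roots, then $[\tg_\beta,\tg_\gamma]\neq0$. The $\beta$-strings of roots are unbroken.
\end{itemize}

Fix $J\subsetneq S$. Define $\deg:Q\to\ZZ$ by $\deg\alpha_i=0$ for $i\in J$ and $\deg\alpha_i=1$ otherwise.
The {\it parahoric subalgebra} $\tp=\fl\oplus\tu$ is the sum of the part $\fl$ of degree zero and the part $\tu$ of positive degree. The algebra $\fl$ is finite-dimensional and reductive, with Cartan subalgebra $\fh$.
The algebra $\tu$ is generated by its part of degree one, which is the direct sum of the simple $\fl$-modules with lowest weight vectors $e_i$, $i\notin J$.

Let $\ff$ be the $Q$-graded Lie algebra generated by the space $\fh$, the $e_i$ ($i\in S$) and the $f_j$ ($j\in J$), with relations
\begin{equation}\label{eq:rel}
[\fh,\fh]=0,\quad [h,e_i]=\bar\alpha_i(h)e_i,\quad [h,f_j]=-\bar\alpha_j(h)f_j,\quad [e_j,f_j]=h_j,\quad [e_i,f_j]=0\ \ (i\neq j).
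\end{equation}
Then $\tp$ is the quotient of $\ff$ by the Serre elements
\begin{equation}\label{eq:serre}
e_{ij}=(\ad e_i)^{1-a_{ij}}e_j\quad(i\neq j\in S),\qquad (\ad f_i)^{1-a_{ij}}f_j\quad(i\neq j\in J).
\end{equation}
Indeed, this quotient maps onto $\tp$. It is the sum of $\fh$ and of the subalgebras generated by the $e_i$ and by the $f_j$, and these two subalgebras embed in $\tg$ by the Gabber--Kac theorem \cite[Theorem~9.11]{Ka}.

\subsection{Truncations}

A {\it truncation} of $\tp$ is a finite-dimensional quotient $\fq=\tp/\idl$, where the ideal $\idl$ is a sum of root spaces of degree at least $2$. The condition on the degree only says that no generator is killed.
Let $\Psi\subset Q$ be the set of roots which occur in $\fq$. It determines $J$, since $j\in J$ if and only if $-\alpha_j\in\Psi$.
We say that $\fq$ is {\it full} if every element of $\bar\Phi$ is of the form $\bar\beta$ with $\beta\in\Psi$.

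Write $\fq=\fl\oplus\fu$ with $\fu=\tu/\idl$. Since $\fh$ acts faithfully and semisimply on $\fq$, the ideal $\fu$ is the largest nilpotent ideal. Its lower central series is the filtration by the degree. Moreover, $[\fq,\fq]=[\fl,\fl]\oplus\fu$ and $\fz(\fq)\subset\fu$.

\begin{lemma}\label{lem:shift}
If $\beta$ is a root of $\idl$ and $k\geq1$, then $\tg_{\beta+k\delta}\subset\idl$.
\end{lemma}

\begin{proof}
For real $\beta$, apply (F4) with $\gamma=k\delta$. Assume that $\beta=m\delta$ and set $n=m+k$. By (F4), $\tg_{\gamma+m\delta}\subset\idl$ for every positive real root $\gamma$.

Suppose that $r\nmid n$. In the equality $\tg_{n\delta}=\sum_i[e_i,\tg_{n\delta-\alpha_i}]$, only the $\alpha_i$ which are not long contribute. For these, $k\delta-\alpha_i$ is a positive real root, so $\tg_{n\delta-\alpha_i}\subset\idl$.

Suppose that $r\mid n$, so that $\tg_{n\delta}=t^{n/r}\fh$. By (F2), each root of $\bar\Phi$ of minimal length is of the form $\bar\gamma$, with $\gamma$ and $\delta-\gamma$ positive real roots. Then $\idl$ contains $[\tg_{\gamma+m\delta},\tg_{k\delta-\gamma}]=\CC\, t^{n/r}\bar\gamma^\vee$, and these coroots span $\fh$.
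\end{proof}

\subsection{Realization of $I\fp$ and $\fg_{(0)}$}\label{sec:real}

Let $r=1$ and $0\notin J$. Let $\fp\subset\fg$ be the parabolic subalgebra attached to $J$, and let $\fn$ be its nilradical.
Then $\tp=\fp\oplus t\fg[t]$ and $\tu=\fn\oplus t\fg[t]$. The Killing form identifies $\fg/\fn$ with $\fp^*$, whence
$$
I\fp\cong\fp\oplus t(\fg/\fn)=\tp/t\tu,\qquad \fp\ltimes\fg/\fp\cong\tp/t\tp .
$$
Thus $I\fp$ is the truncation whose roots are those with $0\leq\deg\beta\leq\deg\delta$.

Let $\vartheta$ have order $m\geq2$ and Kac labels $(p_i)_{i\in S}$. The labels are coprime and $m=r\sum m_ip_i$.
By \cite[Theorems~8.5 and~8.6]{Ka}, the graded Lie algebra $\bigoplus_{n\in\ZZ}z^n\fg_{n\bmod m}$ is isomorphic to $\tg$, graded by giving $\alpha_i$ the weight $p_i$.
The contraction $\fg_{(0)}$ is the quotient of the part of weight $\geq0$ by the part of weight $\geq m$. Since $t$ has weight $m$, we get
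$$
\fg_{(0)}\cong\tp/t\tp,\qquad J=\{i\,|\,p_i=0\}.
$$
Here $r\deg\delta\geq2$ because $m\geq2$. Thus $\fg_{(0)}$ is the truncation whose roots are those with $0\leq\deg\beta<r\deg\delta$.

In both cases $\Psi$ meets every class of real roots modulo $r\delta$, so the truncation is full.

\section{Description of $\Aut(I\fa)$}\label{sec:general}

In this section $\fa$ is arbitrary and $\cG=\Aut(I\fa)$. We study the conjugacy class of the derivation $d$ under $\cG$. Let $H\subset\cG$ be the centralizer of $d$.

\subsection{The neutral component}

\begin{lemma}\label{lem:graded}
\begin{enumerate}
\item The isomorphisms $I\fa'\to I\fa$ which carry $d_{\fa'}$ to $d_\fa$ are the maps $\xi\circ I\phi$, with $\xi\in C^\times$ and $\phi:\fa'\to\fa$ an isomorphism. In particular, $H=\Aut(\fa)\ltimes C^\times$.
\item We have $H\cap\cG^\circ=H^\circ=\Aut(\fa)^\circ\ltimes C^\times$.
\item We have $\Der(I\fa)=R\oplus\Lie H\oplus Z^1$, and $(\Id+R)H^\circ(\Id+Z^1)$ is dense in $\cG^\circ$.
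\end{enumerate}
\end{lemma}

\begin{proof}
1) Such an isomorphism restricts to an isomorphism $\phi:\fa'\to\fa$. Composed with $(I\phi)^{-1}$, it is the identity on $\fa$ and a module automorphism on $\fa^*$. The converse is clear.

2) The group $C^\times$ is open in $C$, hence connected. The group $H\cap\cG^\circ$ is the centralizer in $\cG^\circ$ of the torus $\exp(\CC d)$, hence is connected \cite[\S22.3]{Hu}.

3) We recall the computation of \cite{DM}. The eigenvalues of $\ad d$ on $\Der(I\fa)$ lie in $\{-1,0,1\}$, and the eigenspaces for $0$ and $1$ are $\Lie H$ and $Z^1$.
A map $\psi:\fa^*\to\fa$ is a derivation of $I\fa$ if and only if it is $\fa$-equivariant and
\begin{equation}\label{eq:psi}
\psi(f)\cdot f'=\psi(f')\cdot f\qquad\forall f,f'\in\fa^*.
\end{equation}
For $\psi$ equivariant and $x\in\fa$, we have
$$
\langle\psi(f)\cdot f',x\rangle=\langle f',\psi(x\cdot f)\rangle=-\langle f,[x,{}^t\psi(f')]\rangle,\qquad
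\langle\psi(f')\cdot f,x\rangle=\langle f,[x,\psi(f')]\rangle .
$$
So \eqref{eq:psi} means that $\psi+{}^t\psi$ takes its values in $\fz(\fa)$, and the eigenspace for $-1$ is $R$.
The elements of $R$ and of $Z^1$ have square zero, so $\exp\psi=\Id+\psi$ for them. Finally, the product map $R\times H^\circ\times Z^1\to\cG^\circ$ has a bijective differential at the origin, hence is dominant.
\end{proof}

\subsection{Reduction to a partial dualization}

\begin{prop}\label{prop:exist}
For any isomorphism $\theta:I\fa'\to I\fa$, the derivation $p=\theta d_{\fa'}\theta^{-1}$ is $\cG^\circ$-conjugate to $d_\mu$ for some $\mu\in\Sigma$.
\end{prop}

\begin{proof}
Let $T'$ be a maximal torus of $H^\circ$ containing $T$. It contains the central torus $\exp(\CC d)$, so it is also maximal in $\cG^\circ$. Its image in $\Aut(\fa)$ is a torus containing $T$, hence is $T$.

The derivation $p$ is idempotent, so it is tangent to a torus. Composing $\theta$ with an element of $\cG^\circ$, we may assume that $p\in\Lie T'$.
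Then $\mu=p_{|\fa}$ belongs to $\Sigma$. The derivation $\xi=p-\hat\mu$ lies in $\Lie T'$ and vanishes on $\fa$, so it is given by an element of $C$.

On $\fa^*$, the map $\xi=p+{}^t\mu$ is the sum of two commuting idempotents. Hence it is diagonalizable with eigenvalues in $\{0,1,2\}$.
The eigenspaces $\fa(0)$, $\fa(1)$, $\fa(2)$ of ${}^t\xi$ are $\mu$-stable ideals of $\fa$. We get a direct product
$$
I\fa=I\fa(0)\times I\fa(1)\times I\fa(2)
$$
whose factors are stable under $p$ and $d_\mu$. On $I\fa(1)$ we have $\xi=d$, that is $p=d_\mu$.

We claim that $V=I\fa(0)\times I\fa(2)$ is abelian.
On $\fa(2)^*$ we have ${}^t\mu=\Id$, so $\fa(2)$ is contained in the abelian ideal $\im\mu$.
On $\fa(0)^*$ we have $p={}^t\mu=0$, so $p$ vanishes on $I\fa(0)$. Thus $\theta^{-1}(I\fa(0))$ is an ideal of $I\fa'$ contained in $\fa'$. It commutes with the ideal $\fa'^*$, hence it is central in $\fa'$. The claim follows.

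Therefore $\GL(V)$, acting trivially on $I\fa(1)$, is a subgroup of $\cG^\circ$.
The idempotents $p$ and $d_\mu$ both have rank $\dim\fa$ and they agree on $I\fa(1)$. So they have the same rank on $V$, and they are conjugate under $\GL(V)$.
\end{proof}

\subsection{Comparison of two partial dualizations}

\begin{lemma}\label{lem:sympl}
Let $\nu$ be any splitting, with $\fa=\fs\ltimes M$. Then $d_\nu$ is $\cG^\circ$-conjugate to $d$ if and only if $M$ is the direct sum of a symplectic $\fs$-module and a trivial $\fs$-module.
\end{lemma}

\begin{proof}
Assume that $d_\nu=g_0dg_0^{-1}$ with $g_0\in\cG^\circ$. The set of $g\in\cG^\circ$ such that $g(\fa^*)\cap\fa_\nu=0$ is open and contains $g_0$. So it meets the dense set of Lemma~\ref{lem:graded}(3). Since $H$ and $\Id+Z^1$ stabilize $\fa^*$, there exists $\psi\in R$ such that
$$
\{f+\psi(f)\,|\,f\in\fa^*\}\cap(\fs\oplus M^*)=0 .
$$
In particular, $\psi(f)\notin\fs$ for every nonzero $f\in M^*$. Hence the tensor $(\nu\otimes\nu)(\psi)$, viewed as a map $M^*\to M$, is bijective.
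This tensor is $\fs$-invariant, and its symmetric part lies in $\Sym^2(M^\fs)$. Denoting by $\omega\in(\bigwedge^2M)^\fs$ its alternating part, we get $M=\im\omega+M^\fs$.
The submodule $\im\omega$ is symplectic, because $\omega$ is a nondegenerate invariant bivector on its image. It has a complement contained in $M^\fs$, as required.

Conversely, let $M=M_1\oplus M_0$ with $M_1$ symplectic and $M_0$ trivial. Set $W_i=M_i\oplus M_i^*$. Then
$$
I\fa=(\fs\oplus W_1\oplus\fs^*)\times W_0,
$$
with $W_0$ abelian. We have $[W_1,\fs^*]=0$, and the bracket of $w,w'\in W_1$ is the element $x\mapsto([x,w],w')$ of $\fs^*$. So every $\fs$-equivariant isometry of $W_1$, extended by the identity, is an automorphism of $I\fa$.
The symplectic form identifies $W_1$ with $M_1\otimes\CC^2$, endowed with the tensor product of two symplectic forms.
Hence the connected group $\SL_2\times\GL(W_0)$ acts on $I\fa$ by automorphisms fixing $\fs\oplus\fs^*$. One of its elements exchanges $M$ and $M^*$, and this element carries $d$ to $d_\nu$.
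\end{proof}

\begin{prop}\label{prop:compare}
For $\mu,\nu\in\Sigma$, the derivations $d_\mu$ and $d_\nu$ are $\cG^\circ$-conjugate if and only if $\mu\sim\nu$.
\end{prop}

\begin{proof}
Since $d_\mu$ and $d_\nu$ commute, $d_\nu$ restricts to a splitting $\nu'$ of $\fa_\mu$, with kernel $\fa_\mu\cap\fa_\nu$.
The map $d_\nu-d_\mu=\hat\nu-\hat\mu$ extends $\nu'$, stabilizes $\im d_\mu$ and is skew-symmetric. So $F_\mu^{-1}$ carries it to $\widehat{\nu'}$, and carries the pair $(d_\mu,d_\nu)$ to $(d_{\fa_\mu},d_{\fa_\mu}+\widehat{\nu'})$.
It remains to apply Lemma~\ref{lem:sympl} to $\fa_\mu$ and $\nu'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
1) This follows from Lemma~\ref{lem:graded}, since $H$ normalizes $\Id+Z^1$ and meets it trivially.

2) Let $\theta:I\fa'\to I\fa$ be an isomorphism. By Proposition~\ref{prop:exist}, there are $g\in\cG^\circ$ and $\mu\in\Sigma$ such that $F_\mu^{-1}g^{-1}\theta$ carries $d_{\fa'}$ to $d_{\fa_\mu}$.
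By Lemma~\ref{lem:graded}, this map is $\xi\circ I\phi$ with $\xi\in\Aut(I\fa_\mu)^\circ$. Then $\theta=(gF_\mu\xi F_\mu^{-1})\circ F_\mu\circ I\phi$.

3) The first assertion follows from Proposition~\ref{prop:compare}. By Lemma~\ref{lem:graded}(2), $\pi_0\Aut(\fa)=\pi_0H$ embeds in $\pi_0\cG$.
The map $\theta\mapsto\theta d\theta^{-1}$ identifies the set of cosets $\cG/\cG^\circ H$ with the set of $\cG^\circ$-orbits in the $\cG$-conjugacy class of $d$.
Each of these orbits contains some $d_\mu$ with $\mu\in\Sigma$, by Proposition~\ref{prop:exist}. Comparing kernels shows that $\mu\in\Sigma_0$. Conversely, if $\phi:\fa\to\fa_\mu$ is an isomorphism, then $F_\mu\circ I\phi$ carries $d$ to $d_\mu$. We conclude by Proposition~\ref{prop:compare}.
\end{proof}

\subsection{Subalgebras containing a Cartan subalgebra}

\begin{coro}\label{cor:maxrank}
Let $\fa$ be a subalgebra of a semisimple Lie algebra which contains a Cartan subalgebra $\fh$ of the latter, and assume that $\fz(\fa)=0$. Let $n$ be the number of indecomposable direct factors of $\fa$ and let $k=\dim\fa/[\fa,\fa]$. Then
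$$
\Aut(I\fa)^\circ=\big(\Aut(\fa)^\circ\times(\CC^*)^n\big)\ltimes\big([\fa,\fa]^*\times\cM_k(\CC)\big),
$$
and the index of $\pi_0\Aut(\fa)$ in $\pi_0\Aut(I\fa)$ is $|\Sigma_0|$.
\end{coro}

\begin{proof}
Let $\psi\in R=(\bigwedge^2\fa)^\fa$. By \eqref{eq:psi}, $[\psi(f),\psi(f')]=\psi(\psi(f)\cdot f')$ is symmetric in $f$ and $f'$, hence zero. So $\im\psi$ is an abelian ideal. It meets $\fh$ trivially, since $\fz(\fa)=0$, and it cannot contain two opposite root spaces. Being a symplectic module, it is zero. Thus $R=0$.
Then $\cG^\circ$ stabilizes $\fa^*$ and, being normal, it stabilizes $\im d_\mu$ for all $\mu\in\Sigma_0$. Two commuting idempotents with the same image are equal, so $\sim$ is the equality on $\Sigma_0$.

An element $\xi\in\End_\fa(\fa)$ stabilizes $\fh$, acts on the root space of $\alpha$ by a scalar $\xi_\alpha$, and satisfies $\alpha(\xi h)=\xi_\alpha\alpha(h)$ for $h\in\fh$. The roots of $\fa$ span $\fh^*$, so the $\xi_\alpha$ determine $\xi$. Hence $\End_\fa(\fa)$ is commutative and spanned by its primitive idempotents, which are the projections onto the indecomposable factors. So $C^\times=(\CC^*)^n$, with trivial action of $\Aut(\fa)^\circ$.

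Write $\fa=\fl\oplus\fu$, where $\fu$ is the sum of the root spaces whose opposite is not in $\fa$, and $\fl\supset\fh$ is reductive.
The algebra $\fl$ acts semisimply on $Z^1$ and trivially on the cohomology. So each class contains an $\fl$-equivariant cocycle $z$, which vanishes on $\fu$ for weight reasons.
For $x\in\fl$ and $y\in\fa$, we get $y\cdot z(x)=x\cdot z(y)-z([x,y])=0$. Hence $z$ is a linear map $\fa/[\fa,\fa]\to(\fa^*)^\fa=(\fa/[\fa,\fa])^*$.
All such maps are cocycles. None but zero is a coboundary, since they are determined on $\fh$ and a coboundary sends $\fh$ into the sum of the nonzero weight spaces.
Finally, the coboundaries form the space $\fa^*/(\fa^*)^\fa=[\fa,\fa]^*$.
\end{proof}

\begin{remark}
For $\fa=\fb$, the set $\Sigma$ consists of $0$ and the minuscule coweights, and each $\fb_\mu$ is isomorphic to another Borel subalgebra of $\fg$. So $|\Sigma_0|$ is the number of nodes of $\Dt$ with $m_i=1$, in agreement with \eqref{eq:BR}.

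In general $\sim$ is not the equality. The Heisenberg algebra $[x,y]=z$ has a connected automorphism group, and its two nonzero splittings in $\Sigma$ have images $\langle x,z\rangle$ and $\langle y,z\rangle$. Both modules are symplectic, so $\Aut(I\fa)$ is connected.
\end{remark}

\section{Some subgroups of $\Aut(\fq)$}\label{sec:subgroups}

From now on, $\fq=\tp/\idl=\fl\oplus\fu$ is a truncation. The objects attached to a second truncation $\fq'$ carry a prime.

\subsection{Inner, central and diagonal automorphisms}\label{sec:inner}

The torus $\tilde T=\Hom(Q,\CC^*)$ acts faithfully on $\fq$. Its subtorus $T_0=\{\chi\,|\,\chi(\delta)=1\}$ has Lie algebra $\ad\fh$.
It is a maximal torus of the connected reductive group $L\subset\Aut(\fq)$ with Lie algebra $\ad\fl$. The group of inner automorphisms is $\Ad(\fq)=L\ltimes\exp(\ad\fu)$.

Since $\fz(\fq)\subset[\fq,\fq]$, the set
$$
U=\Id+\Hom(\fq/[\fq,\fq],\fz(\fq))
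$$
is a vector subgroup of $\Aut(\fq)$, as in \cite[Lemma~8]{BR}. It commutes with $\Ad(\fq)$, which acts trivially on $\fq/[\fq,\fq]$ and on $\fz(\fq)$. Both groups are normal in $\Aut(\fq)$.

Set $i_0=\ell$ in type $A_{2\ell}^{(2)}$ and $i_0=0$ otherwise, so that $m_{i_0}=1$. Let $\partial_0$ be the derivation of $\tg$ which multiplies $\tg_\beta$ by the coefficient of $\alpha_{i_0}$ in $\beta$. It is tangent to a subgroup $D\cong\CC^*$ of $\tilde T$, and $\tilde T=D\times T_0$.

\subsection{Permutations of the nodes}

A bijection $\sigma:S\to S'$ induces an isomorphism $Q\to Q'$. We call $\sigma$ {\it admissible} if $\sigma(\delta)=\delta'$ and $\sigma(\Psi)=\Psi'$. Let $\Gamma$ be the group of admissible permutations of $S$.

\begin{prop}\label{prop:perm}
Let $\sigma:S\to S'$ be admissible. Then $\sigma(J)=J'$, and there is a unique isomorphism $\tilde\sigma:\fq\to\fq'$ which sends $\fh$ to $\fh'$, $e_i$ to $e'_{\sigma(i)}$ for $i\in S$, and $f_j$ to $f'_{\sigma(j)}$ for $j\in J$.
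If $\fq$ and $\fq'$ are full, $\sigma$ is an isomorphism of Dynkin diagrams.
\end{prop}

\begin{proof}
The set $\Psi$ determines $J$, so $\sigma(J)=J'$.
Since $\sigma(\delta)=\delta'$, there is a unique linear bijection $\fh\to\fh'$ which carries each $\bar\alpha_i$ to $\bar\alpha'_{\sigma(i)}$. This proves uniqueness.

For $j\in J$ and $i\neq j$, the roots $\alpha_i+n\alpha_j$ have degree at most one. Hence $a_{ji}=-\max\{n\,|\,\alpha_i+n\alpha_j\in\Psi\}$, and this integer is preserved by $\sigma$. So $h_j$ is sent to $h'_{\sigma(j)}$. The relations \eqref{eq:rel} are thus respected, and we get an isomorphism $\ff\to\ff'$ which sends $\ff_\beta$ to $\ff'_{\sigma(\beta)}$.
The kernel of $\ff\to\fq$ is the ideal generated by the $\ff_\beta$ with $\beta\notin\Psi\cup\{0\}$. Indeed, this ideal contains the elements \eqref{eq:serre} and its image in $\tp$ is $\idl$. So our isomorphism descends to $\fq\to\fq'$.

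If both truncations are full, the induced map $\fh^*\to\fh'^*$ sends $\bar\Phi$ onto $\bar\Phi'$. A linear isomorphism between root systems preserves the Cartan integers, and (F3) gives the last assertion.
\end{proof}

We identify $\Gamma$ with a subgroup of $\Aut(\fq)$ through $\sigma\mapsto\tilde\sigma$.

\begin{remark}
Without fullness, $\Gamma$ need not be contained in $\Aut(\Dt)$. In type $A_\ell^{(1)}$, with $J=\emptyset$ and $\idl=[\tu,\tu]$, it is the whole symmetric group on $S$.
\end{remark}

\subsection{Loop derivations}\label{sec:loop}

For $k\geq0$ divisible by $r$, set $\partial_k=t^{k/r}\partial_0$. This derivation of $\tg$ stabilizes $\tp$, and it stabilizes $\idl$ by Lemma~\ref{lem:shift}. So it acts on $\fq$.

For $r\nmid k$, a derivation of $Q$-degree $k\delta$ may be created by the truncation. This happens only in the four types of the following table, where $r\nmid k$.
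\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
\Dt&A_{2\ell-1}^{(2)}&D_{\ell+1}^{(2)}&E_6^{(2)}&D_4^{(3)}\\[2pt]
\hline
\bar\Phi&C_\ell&B_\ell&F_4&G_2\\
\text{number of short }\alpha_i\ (i\in S)&\ell&2&3&2\\
\dim\tg_{k\delta}&\ell-1&1&2&1\\
c&1&\ell&2&1\\
m_c&1&1&3&2
\end{array}
\end{equation}
In these types, $\bar\alpha_1,\dots,\bar\alpha_\ell$ is a base of $\bar\Phi$, $m_0=1$, and $-\bar\alpha_0$ is the highest short root. The node $c$ is the only one such that $\bar\alpha_c-\bar\alpha_0\in\bar\Phi$.
One reads on the four root systems that $\alpha_c$ is short, that $\alpha_c-\alpha_0+\delta$ is a long root, and that $a_{0c}=a_{c0}=2-r$.

Fix $k>0$ with $r\nmid k$. Call a pair $(i,j)$ of distinct nodes {\it critical} if $\alpha_j-\alpha_i+k\delta$ is a root. This forces $\bar\alpha_j-\bar\alpha_i\in\bar\Phi$, hence $\{i,j\}=\{0,c\}$. By (F2), the pair $(0,c)$ is critical if and only if $k\equiv1 \pmod r$, and $(c,0)$ is critical if and only if $k\equiv-1\pmod r$. In particular, a critical pair exists.

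The Serre element $e_{ij}$ has $Q$-degree $s_i(\alpha_j-\alpha_i)$. Adding $k\delta$ to it gives a nonzero element of $Q$, which is a root exactly when $(i,j)$ is critical. This root is then
$$
\rho_k=k\delta+\begin{cases}
\alpha_0+\alpha_c&\text{if }r=2,\\
2\alpha_0+\alpha_1&\text{if }r=3\text{ and }k\equiv1\pmod 3,\\
\alpha_0+2\alpha_1&\text{if }r=3\text{ and }k\equiv2\pmod 3.
\end{cases}
$$
For a critical pair $(i,j)$, the roots $\alpha_j+k\delta$ and $\rho_k$ lie on an $\alpha_i$-string. It consists of real roots, since $\bar\alpha_0$ and $\bar\alpha_c$ are not proportional. So (F4) yields
\begin{equation}\label{eq:string}
(\ad e_i)^{r-1}\tg_{\alpha_j+k\delta}=\tg_{\rho_k},\qquad(\ad f_i)^{r-1}\tg_{\rho_k}=\tg_{\alpha_j+k\delta}.
\end{equation}

For an arbitrary truncation, let $K$ be the set of integers $k\geq0$ which satisfy one of the following conditions:
\begin{itemize}
\item[(a)] $r\mid k$, and $\alpha_i+k\delta\in\Psi$ for all $i\in S$;
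\item[(b)] $r\nmid k$, the type is in \eqref{eq:table}, $\alpha_0+k\delta\in\Psi$, $\alpha_c+k\delta\in\Psi$ and $\rho_k\notin\Psi$.
\end{itemize}
Note that $0\in K$.

\begin{lemma}\label{lem:exotic}
At most one integer $k$ satisfies {\rm(b)}. For such a $k$, let $(i,j)$ be a critical pair and let $x\in\fq_{\alpha_i+k\delta}$ be nonzero. Then $\fq$ has a derivation $\partial_k$ which sends $e_i$ to $x$ and kills $\fh$ and all the other generators.
\end{lemma}

\begin{proof}
Let $k$ satisfy (b). The first node of a critical pair is never in $J$. Indeed, otherwise \eqref{eq:string} and $\rho_k\notin\Psi$ would imply that $\alpha_0+k\delta$ or $\alpha_c+k\delta$ is not in $\Psi$.

In $\fq\otimes\CC[\epsilon]/(\epsilon^2)$, replace $e_i$ by $e_i+\epsilon x$ and keep the other generators.
The relations \eqref{eq:rel} still hold. Indeed, $x$ has weight $\bar\alpha_i$, we have $i\notin J$, and $[x,f_n]=0$ for $n\in J$ because $(n,i)$ is not critical.
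The elements \eqref{eq:serre} still vanish, because the coefficient of $\epsilon$ can be nonzero only in $Q$-degree $\rho_k$, and $\fq_{\rho_k}=0$.
We get a homomorphism $\tp\to\fq\otimes\CC[\epsilon]/(\epsilon^2)$. Its coefficient of $\epsilon$ is a derivation $\tp\to\fq$ of $Q$-degree $k\delta$, which vanishes on $\idl$ by Lemma~\ref{lem:shift}.

Let $k'>k$. Since $s_i(\alpha_j)$ is short, $\gamma=(k'-k)\delta-s_i(\alpha_j)$ is a real root. It is positive, as one sees on a node outside $\{0,c\}$. Since $\rho_k+\gamma=\alpha_i+k'\delta$, (F4) gives $\alpha_i+k'\delta\notin\Psi$. So $k'$ does not satisfy (b).
\end{proof}

\section{Description of $\Aut(\fq)$}

\begin{theo}\label{th:trunc}
Let $\fq$ be a truncation of a parahoric subalgebra of any affine type.
\begin{enumerate}
\item We have
$$
\Der(\fq)=\ad\fq\ \oplus\ \Hom(\fq/[\fq,\fq],\fz(\fq))\ \oplus\ \bigoplus_{k\in K}\CC\partial_k .
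$$
\item We have $\Aut(\fq)=\Gamma\ltimes\Aut(\fq)^\circ$ and $\Aut(\fq)^\circ=D\ltimes\cN$, where $\cN$ is generated by $\Ad(\fq)\times U$ and the unipotent groups $\exp(\CC\partial_k)$, $k\in K\setminus\{0\}$.
\item Two truncations are isomorphic if and only if there is an admissible bijection between their sets of nodes.
\end{enumerate}
\end{theo}

We deduce the theorem from Lemmas~\ref{lem:isom}, \ref{lem:reduce} and~\ref{lem:Dk} below.
The first assertion is the conjunction of Lemmas~\ref{lem:reduce} and~\ref{lem:Dk}. The third one follows from Lemma~\ref{lem:isom} and Proposition~\ref{prop:perm}.

For the second one, note first that $\Ad(\fq)\cap U$ is a unipotent group with zero Lie algebra, hence is trivial.
By (1), $\cN=L\ltimes\cN_+$, where $\cN_+$ is the unipotent group whose Lie algebra is spanned by the derivations of positive degree. This group $\cN$ is normalized by $D$, and $\Aut(\fq)^\circ=D\cN$.
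An element of $D\cap\cN$ preserves the degree, so it lies in $L$. It centralizes $T_0$, so it lies in $D\cap T_0=\{\Id\}$.
Next, $\Aut(\fq)=\Gamma\Aut(\fq)^\circ$ by Lemma~\ref{lem:isom}.
Both $D$ and $\cN$ act on $\fq/\fu=\fl$ by inner automorphisms; for $D$, this holds because the $\bar\alpha_j$, $j\in J$, are linearly independent.
If $\tilde\sigma\in\Gamma\cap\Aut(\fq)^\circ$, it thus induces an inner automorphism of $\fl$ which stabilizes $\fh$ and the standard Borel subalgebra. Such an automorphism is the identity on $\fh$. Since the $\bar\alpha_i$ are distinct, $\sigma$ is trivial. This proves (2).

\begin{lemma}\label{lem:isom}
Every isomorphism $\theta:\fq\to\fq'$ belongs to $\tilde\sigma\Aut(\fq)^\circ$ for some admissible bijection $\sigma$.
\end{lemma}

\begin{proof}
The map $\theta$ sends $\fu$ to $\fu'$, so it respects the filtrations by the degree. It induces a graded isomorphism $\gr\theta:\fq\to\fq'$. The automorphism $(\gr\theta)^{-1}\theta$ is unipotent, hence lies in $\Aut(\fq)^\circ$. So we may assume that $\theta$ preserves the degree.

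Composing with an element of $L$, we may also assume that $\theta$ sends $\fh$ and the standard Borel subalgebra of $\fl$ to those of $\fl'$.
The lines $\CC e_i$ are the simple root spaces of $\fl$ for $i\in J$, and the lowest weight lines of the part of degree one for $i\notin J$. Hence there is a bijection $\sigma:S\to S'$ such that $\theta(\CC e_i)=\CC e'_{\sigma(i)}$.
Composing with an element of $\tilde T$, we get $\theta(e_i)=e'_{\sigma(i)}$ for all $i$. This forces $\theta(f_j)=f'_{\sigma(j)}$ for $j\in J$.

Now $\theta$ carries $\bar\alpha_i$ to $\bar\alpha'_{\sigma(i)}$. The relation $\sum m_i\bar\alpha_i=0$ is the only one with coprime positive integer coefficients, so $\sigma(\delta)=\delta'$.
Finally $\theta(\fq_\beta)=\fq'_{\sigma(\beta)}$ for all $\beta\in Q$, so $\sigma(\Psi)=\Psi'$ and $\theta=\tilde\sigma$.
\end{proof}

For $k\in\ZZ$, let $\Der_k$ be the space of derivations of $\fq$ of $Q$-degree $k\delta$ which vanish on $\fh$. It contains $\ad\fq_{k\delta}$.

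\begin{lemma}\label{lem:reduce}
An element of $\Der_k$ is determined by its values on the $e_i$, and
$$
\Der(\fq)/\ad\fq=\Hom(\fq/[\fq,\fq],\fz(\fq))\ \oplus\ \bigoplus_{k\geq0}\Der_k/\ad\fq_{k\delta}.
$$
\end{lemma}

\begin{proof}
Assume that $\partial\in\Der_k$ kills all the $e_i$. For $j\in J$ we get $[e_j,\partial f_j]=\partial h_j=0$. As $\partial f_j$ has weight $-2$ in a finite-dimensional $\mathfrak{sl}_2$-module, it is zero. Thus $\partial=0$.
Derivations stabilize the largest nilpotent ideal $\fu$. For $k<0$, an element of $\Der_k$ therefore kills all the $e_i$ for degree reasons, and $\Der_k=0$.

The $\fl$-module $\Der(\fq)$ is semisimple, and $\fl$ acts trivially on $\Der(\fq)/\ad\fq$. So each class contains a derivation $\partial$ commuting with $\ad\fl$. Then $\partial(\fl)\subset\fz(\fq)$ and $\partial([\fl,\fl])=0$.
Since $\fq/[\fq,\fq]=\fl/[\fl,\fl]$, we can subtract an element of $\Hom(\fq/[\fq,\fq],\fz(\fq))$ to get $\partial(\fl)=0$. Now $\partial$ kills $\fh$ and preserves the $\fh$-weights, so $\partial\in\bigoplus_k\Der_k$.

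Assume that $\ad x+u+\partial=0$, with $u\in\Hom(\fq/[\fq,\fq],\fz(\fq))$ and $\partial\in\bigoplus_k\Der_k$. For $h\in\fh$, the element $u(h)=[h,x]$ has weight zero and lies in the sum of the nonzero weight spaces. So it vanishes. Hence $u=0$ and $x\in\bigoplus_k\fq_{k\delta}$, which shows that the sum is direct.
\end{proof}

\begin{lemma}\label{lem:Dk}
Let $k\geq0$. If $k\in K$, then $\Der_k=\ad\fq_{k\delta}\oplus\CC\partial_k$. Otherwise $\Der_k=\ad\fq_{k\delta}$.
\end{lemma}

\begin{proof}
Set $E=\bigoplus_{i\in S}\tg_{\alpha_i+k\delta}$, and let $\pi$ be the projection of $E$ onto $\bigoplus_{i\in S}\fq_{\alpha_i+k\delta}$. The map
\begin{equation}\label{eq:iota}
\tg_{k\delta}\longrightarrow E,\qquad y\longmapsto([y,e_i])_{i\in S}
\end{equation}
is injective. Indeed, an element of its kernel commutes with all the positive root spaces. These span $\tg$ over $\CC[t^{\pm1}]$, and $\tg$ has trivial center.
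Let $E^0$ be the image of \eqref{eq:iota}. By Lemma~\ref{lem:reduce}, evaluation on the $e_i$ embeds $\Der_k/\ad\fq_{k\delta}$ in $\pi(E)/\pi(E^0)$. We distinguish three cases.

{\it Case 1: $r\mid k$.} Here $E$ consists of the families $(x_it^{k/r}e_i)_{i\in S}$ with $x_i\in\CC$, and $E^0$ is the hyperplane $\sum m_ix_i=0$. This equation involves every coordinate. So $\pi(E)/\pi(E^0)$ is zero unless $\pi$ is injective, which is condition (a). In that case it is a line, spanned by the class of $\partial_k$.

{\it Case 2: $r\nmid k$ in type $A_{2\ell}^{(2)}$.} By (F2), both $\tg_{k\delta}$ and $E$ have dimension $\ell$. So $E^0=E$.

{\it Case 3: $r\nmid k$ in a type of \eqref{eq:table}.} By (F2) and the table, $E^0$ is a hyperplane. We determine its equation.
Let $(i,j)$ be a critical pair. For $x=(x_n)_{n\in S}\in E$, let $\Lambda(x)\in\tg_{\rho_k}$ be the coefficient of $\epsilon$ in
$$
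\big(\ad(e_i+\epsilon x_i)\big)^{r-1}(e_j+\epsilon x_j).
$$
Since $e_{ij}=0$ in $\tg$, the linear map $\Lambda$ vanishes on $E^0$. By \eqref{eq:string} it is nonzero on the $j$-th summand, so $E^0=\ker\Lambda$.
By (F4), $E^0$ contains an element with $x_j\neq0$, so $\Lambda$ is also nonzero on the $i$-th summand. Thus the equation of $E^0$ involves exactly the coordinates $x_0$ and $x_c$.

It follows that $\pi(E)/\pi(E^0)$ is zero unless $\alpha_0+k\delta$ and $\alpha_c+k\delta$ both lie in $\Psi$. Assume that they do; the quotient is then a line.
If $\rho_k\in\Psi$, apply $\partial\in\Der_k$ to the relation $e_{ij}=0$. This shows that $(\partial e_n)_{n\in S}\in\pi(\ker\Lambda)$, so $\partial$ is inner.
If $\rho_k\notin\Psi$, condition (b) holds. The derivation $\partial_k$ of Lemma~\ref{lem:exotic} kills $e_j$ but not $e_i$, so its class spans the line.
\end{proof}

\subsection{Parabolic doubles and periodic contractions}

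For $I\fp$ and for $\fg_{(0)}$, the set $\Psi$ is described in Section~\ref{sec:real} in terms of $(\Dt,J)$ alone, and the truncation is full.
By Proposition~\ref{prop:perm}, the admissible bijections between two algebras of the same kind are exactly the isomorphisms of pairs $(\Dt,J)$.
So $\Gamma=\Aut(\Dt,J)$, and Theorem~\ref{th:trunc}(3) gives the two classification statements. It remains to compute $\cN$.

\begin{proof}[Proof of Theorem~\ref{th:parabolic}]
For $k>0$ we have $\deg(\alpha_0+k\delta)>\deg\delta$, so $K=\{0\}$ and $\cN=\Ad(I\fp)\times U$.
The center of $I\fp$ is $(\fp^*)^\fp=(\fp/[\fp,\fp])^*$. It has dimension $\ell-|J|$, like $\fl/[\fl,\fl]$, so $U\cong\cM_{\ell-|J|}(\CC)$.

The group $\Ad(I\fp)$ is the image of $P\ltimes\fp^*$ under its adjoint representation. As $P$ acts faithfully on $I\fp/\fp^*=\fp$, the kernel is contained in $\fp^*$, and so it is $(\fp^*)^\fp$. Hence $\Ad(I\fp)\cong P\ltimes[\fp,\fp]^*$.
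\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:periodic}]
Set $n=\deg\delta$ and $n_i=\deg\alpha_i\in\{0,1\}$.
We first check that $U$ is trivial. If $|S\setminus J|=1$, then $\fl$ is semisimple and $\fq=[\fq,\fq]$.
Otherwise $n\geq2$, so $\deg(\alpha_i+k\delta)<rn$ for $0\leq k<r$ and all $i$. The center is a graded subspace of $\bigoplus_{0\leq k<r}\fq_{k\delta}$, and it vanishes because \eqref{eq:iota} is injective.

Condition (a) holds only for $k=0$. Condition (b) reads
$$
\max(n_0,n_c)<(r-k)n\leq\deg(\rho_k-k\delta),
$$
which forces $k<r$.
If $r=2$, it becomes $\max(n_0,n_c)<n\leq n_0+n_c$. This means that $n_0=n_c=1$ and $n=2$, that is $S\setminus J=\{0,c\}$ and $m_c=1$. By \eqref{eq:table}, we get the first two exceptions.
If $r=3$, then $n=n_0+2n_1+n_2$. For $k=1$, the condition $\max(n_0,n_1)<2n\leq2n_0+n_1$ means that $S\setminus J=\{0\}$. For $k=2$, the condition $\max(n_0,n_1)<n\leq n_0+2n_1$ means that $n_2=0$ and $n_1=1$.

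In these cases $\cN=\exp(\CC\partial_k)\ltimes\Ad(\fq)$. In all the others $\cN=\Ad(\fq)$.
\end{proof}

\subsection{Lifting to the deformation of $I\fp$}\label{sec:sign}

Let $r=1$ and $0\notin J$. The Lie algebras $\tp/(t-\epsilon)\tu$, $\epsilon\in\CC$, form a deformation of $I\fp$. For $\fp=\fb$, they are the algebras $\fg_+^\epsilon$ of \cite[Theorem~3]{BR}.

Each $\sigma\in\Aut(\Dt)$ defines an automorphism $\tilde\sigma$ of $\tg$ which permutes the $e_i$ and the $f_i$.
By \cite[Lemma~2]{BR}, $\tilde\sigma(tx)=\lambda(\sigma)\,t\,\tilde\sigma(x)$ for a sign $\lambda(\sigma)$. Clearly $\lambda$ is a character of $\Aut(\Dt)$. Whether it is always trivial is left open in \cite{BR}. The answer follows from classical properties of Kostant's cyclic elements \cite{Ko}.

\begin{prop}
We have $\lambda(\sigma)=-1$ if and only if $\fg$ is of type $A_{2n}$ and $\sigma$ is a reflection of the cycle $\Dt$.
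In every type, the group of components $\Aut(\Dt,J)$ of $\Aut(I\fp)$ has a lifting which acts $\CC[t]$-linearly on $\tp$ and $\tu$, and hence acts on all the algebras $\tp/(t-\epsilon)\tu$.
\end{prop}

\begin{proof}
Let $x(\tau)\in\fg$ be the value of $\sum_{i\in S}e_i$ at $t=\tau$. Evaluation at $t=1$ and at $t=\lambda(\sigma)$ turns $\tilde\sigma$ into an automorphism $\phi$ of $\fg$ such that $\phi(x(1))=x(\lambda(\sigma))$.

Let $\mathsf h=\sum m_i$ be the Coxeter number. Among the basic invariant polynomials on $\fg$, exactly one, say $\Theta$, has the maximal degree $\mathsf h$.
By invariance under the maximal torus, the invariants of positive degree less than $\mathsf h$ vanish at $x(\tau)$, and $\Theta(x(\tau))=\tau\Theta(x(1))$. The element $x(1)$ is regular semisimple \cite{Ko}, so $\Theta(x(1))\neq0$.
Modulo products of invariants of smaller degree, $\Theta\circ\phi=\chi(\phi)\Theta$, where $\chi$ is a character of the group of outer automorphisms of $\fg$. Evaluating at $x(1)$, we get $\lambda(\sigma)=\chi(\phi)$.

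In type $D_\ell$, one can take for $\Theta$ a coefficient of the characteristic polynomial, which is invariant under the full orthogonal group. So $\chi$ is trivial; for $\ell=4$, note that a character of $\mathfrak S_3$ which is trivial on a transposition is trivial.
In types $A$ and $E_6$, an outer automorphism acts on the invariants like $x\mapsto-x$, so $\chi$ takes the value $(-1)^{\mathsf h}$ on it.
Hence $\lambda$ is trivial outside type $A_{2n}$. In type $A_{2n}$ the rotations have odd order, so they lie in the kernel of $\lambda$. For the reflection fixing the node $0$, the automorphism $\phi$ is outer and $\lambda=-1$. This proves the first assertion.

Let $\eta$ be the involution of $\tg$ which changes the signs of all the $e_i$ and $f_i$. It commutes with every $\tilde\sigma$, acts on $I\fp$ as an element of $\tilde T$, and satisfies $\eta(tx)=(-1)^{\mathsf h}t\eta(x)$.
The required lifting sends $\sigma$ to $\tilde\sigma$ if $\lambda(\sigma)=1$, and to $\eta\tilde\sigma$ otherwise.
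\end{proof}

\end{document}
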